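\documentclass[prl,aps,twocolumn,noshowpacs,noshowkeys]{revtex4-1}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GB}{\Gamma_{\rm B}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blam}{\boldsymbol{\lambda}}

\begin{document}

\title{A phononic Mollow triplet protected from Brownian motion\\ in a hybrid spin-nanomechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf A spin qubit dressed by microwaves and by the vibrations of a nanoresonator displays a Mollow triplet, whose central line is synchronized on the motion. Strengthening the coupling also amplifies the resonator's thermal noise, which washes out the sidebands. Here we solve for the effect of this noise on synchronization to all orders in the coupling. We prove a bound valid for any periodic drive and any number of eigenmodes, and use it to design a triplet whose three lines are all synchronized, with a Brownian decay bounded independently of the magnetic gradient. For the original triplet we obtain the lifetime of the central line in closed form, up to a bounded constant. We also solve the undriven strong-coupling limit, where the dominant Brownian linewidth is $\sqrt2$ times the mechanical one. Synchronized spin dynamics thus survives at the large gradients needed to detect spin-dependent forces.}
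\end{abstract}
\maketitle

{\it Introduction--} A magnetic field gradient lets a single spin sense the position of a nanomechanical oscillator and exert a force on it \cite{Rabl2009,Arcizet2011}. The interaction becomes resonant when a microwave (MW) field drives Rabi oscillations at the mechanical frequency \cite{Rohr2014,Saiko2014}. In this way Pigeau {\it et al.} \cite{Pigeau2015} observed the phononic analogue of the Mollow triplet \cite{Mollow1969} with a Nitrogen Vacancy spin on a driven nanowire. They noted that Brownian motion could modify the triplet at larger gradients, and left its contribution as an open question.

Doubly dressed spins have since progressed considerably. The central line can outlive ordinary Rabi oscillations several hundredfold, although the sidebands decay much faster \cite{Teissier2017,Wang2020}. Counter-rotating effects have been observed \cite{Wang2021} and can be cancelled \cite{Salhov2026,Kuno2026}, and the synchronization is now used for magnetometry \cite{Ghimire2026}. The analytical theories of their coherence rely on second-order decay rates \cite{Wang2020,Huang2021} or on static noise averages \cite{Salhov2026,Ghimire2026}. Neither comes with an error bound for a Brownian field that is both strong and fluctuating during the spin's lifetime. The exact Gaussian solution for pulsed control \cite{Bennett2012} does not apply to a continuously driven spin. The related problem of an atom in chaotic light has been treated by static averaging \cite{Avan1977}, continued fractions \cite{Georges1979} and Monte Carlo methods \cite{Vemuri1990}.

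Here we give non-perturbative answers in closed form. They extend synchronization from the central line to the whole triplet, and establish that it survives strong thermal noise. The work is theoretical, and the proofs are given in the Supplementary Information (SI).

We consider the configuration of Ref.\,\cite{Pigeau2015}. The qubit frequency is shifted by $\blam\cdot\vv{\delta r}$, where $\vv{\delta r}$ is the deflection of the nanowire and $\blam$ the vectorial coupling strength. Eigenmode $m$ has orientation $\vv{e}_m$, frequency $\Omega_m$, damping rate $\Gamma_m$ and rms thermal displacement $\Delta x_m$. In the frame of the MW carrier, the Bloch vector obeys
\begin{equation}
\dot{\vv{s}}=\left[\vv{h}(t)+\zeta(t)\,\vv{z}\right]\times\vv{s}-\gamma\,\vv{s}.
\label{eq:bloch}
\end{equation}
The smooth field $\vv{h}$, of period $T$, contains the MW drive and the coherent motion. The Brownian shift is $\zeta=\sum_m X_m$, with
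\begin{equation}
\begin{split}
dX_m&=\Omega_mP_m\,dt,\\
dP_m&=-(\Omega_mX_m+\Gamma_mP_m)\,dt+\sqrt{2\Gamma_m}\,w_m\,dW_m.
\end{split}
\label{eq:langevin}
\end{equation}
Here $w_m=|\blam\cdot\vv{e}_m|\Delta x_m$, the $W_m$ are independent Wiener processes, and the oscillator is stationary. The variance of $\zeta$ is $\delta\omega_{\rm th}^2=\sum_m w_m^2$. The model uses one intrinsic spin decay rate $\gamma=\Gamma_{\rm spin}>0$ and treats the motion as classical and unaffected by the spin. In Ref.\,\cite{Pigeau2015} each mode holds about $10^6$ phonons, and the spin force displaces it by less than $10^{-17}\,$m.

Without noise or decay, the evolution over one period is a rotation by an angle $\Theta\in[0,\pi]$. For $\Theta>0$ its axis $\vv{n}_0(t)$ is a periodic solution: it is the synchronized trajectory, and its harmonics are the synchronized lines. We prepare the spin along $\vv{n}_0(t_0)$ at a time $t_0$ uniformly distributed over a period, and set $C(t)=\E[\vv{n}_0(t_0+t)\cdot\vv{s}(t_0+t)]$. The synchronization time $\tau$ and the Brownian decay rate $\GB\geq0$ are defined by
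\begin{equation}
\tau=\int_0^\infty C(t)\,dt\equiv\frac{1}{\gamma+\GB}.
\label{eq:tau}
\end{equation}
This does not presume an exponential decay, and $\GB$ includes any loss of contrast.

Our first result bounds $\GB$ without further approximation. Let $\bar\Omega_m$ be the positive multiple of $2\pi/T$ closest to $\Omega_m$, and define
\[
\nu_m=\Omega_m-\bar\Omega_m,\qquad \epsilon_m=\frac{w_m^2T^2}{8},\qquad \epsilon=\sum_m\epsilon_m .
\]
Whenever $\epsilon<\sin(\Theta/2)$ (see SI, Sec.\,B),
\begin{equation}
\GB\leq\bar\Gamma\equiv\frac{\sum_m\left(2\gamma+\Gamma_m+2\nu_m^2/\gamma\right)\epsilon_m}{\left[\sin(\Theta/2)-\epsilon\right]^2}.
\label{eq:main}
\end{equation}
The same quantity controls each line separately. For a smooth $T$-periodic vector $\vv{F}$ with $|\vv{F}|\leq1$, let $A_F=\int_0^\infty\E[\vv{F}\cdot\vv{s}](t_0+t)\,dt$. When $\vv{F}=\vv{z}\cos(2\pi kt/T+\varphi)$, this is the height of the $k$th harmonic in the spectrum of the Rabi oscillations. It differs from its noise-free value $A_F^0$ by (see SI, Sec.\,C)
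\begin{equation}
\gamma\,|A_F-A_F^0|\leq 2\bar\Gamma/\gamma .
\label{eq:lines}
\end{equation}
Counter-rotating terms of the motion are fully included. The thermal modulation $\delta\omega_{\rm th}$ is compared only with the inverse period, and may exceed $\gamma$ and $\Gamma_m$ by any factor.

To see what this permits, we recall the dressed picture. Let the frame $(\vv{i},\vv{j},\vv{k})$ rotate at the drive frequency $\Omega_{\rm d}$ about the MW axis $\vv{k}=\vv{x}$, so that the measured population is $s_z=s_1\cos\Omega_{\rm d}t-s_2\sin\Omega_{\rm d}t$. Take a Rabi frequency $\Omega_R=\Omega_{\rm d}$ and a coherent shift $\delta\omega_0\cos\Omega_{\rm d}t$. When all other rates and detunings are small compared with $\Omega_{\rm d}$, the rotating wave approximation (RWA) gives
\begin{equation}
\begin{split}
\dot{\vv{s}}&=\vv{B}\times\vv{s}-\gamma\vv{s},\qquad \vv{B}=\Delta\,\vv{i}+\bxi,\\
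d\bxi^m&=(-\kappa_m+\nu_m\vv{k}\times)\,\bxi^m dt+\sqrt{2\kappa_m}\,\eta_m\,d\vv{W}_m .
\end{split}
\label{eq:rwa}
\end{equation}
The noise $\bxi=\sum_m\bxi^m$ lies in the $(\vv{i},\vv{j})$ plane. The parameters are $\Delta=\delta\omega_0/2$, $\kappa_m=\Gamma_m/2$, $\nu_m=\Omega_m-\Omega_{\rm d}$ and $\eta_m=w_m/2$. We write $\eta=\delta\omega_{\rm th}/2$, and $\rho=\Delta/\eta$ for the ratio of driven to thermal motion. The synchronized axis is $\vv{n}_0=\vv{i}$, which produces the central line only. The sidebands lie at $\Omega_{\rm d}\pm|\vv{B}|$ and inherit the thermal spread of $|\vv{B}|$ \cite{Avan1977}. For $\Delta\gg\eta\gg\gamma,\kappa_m$ they dephase as $e^{-\eta^2t^2/2}$. Their height is then at most about $\sqrt{\pi/2}/(4\eta)$, which falls in inverse proportion to the gradient.

Equations (\ref{eq:main}) and (\ref{eq:lines}) show how to avoid this loss: all three lines should be harmonics of $\vv{n}_0$, and $\Theta$ should equal $\pi$. Both conditions are met by adding a further dressing, as in concatenated driving \cite{Cai2012}, with the circular polarization of Refs.\,\cite{Salhov2026,Kuno2026}. We choose a submultiple $\omega=2\pi/T$ of $\Omega_{\rm d}$ and apply
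\begin{equation}
\begin{split}
h_z&=2(\omega-b)\cos\Omega_{\rm d}t-2b\cos\omega t\,\sin\Omega_{\rm d}t,\\
h_x&=\Omega_{\rm d}+b\sin\omega t,\qquad b=\omega/(2\sqrt2).
\end{split}
\label{eq:drive}
\end{equation}
The first line is a motion driven by three force tones, and the second is a modulation of the MW amplitude. In the RWA the coherent field is $(\omega-b,\,b\cos\omega t,\,b\sin\omega t)$. In a frame turning at $\omega$ about $\vv{i}$ it becomes the constant $(-b,b,0)$, of length $\omega/2$. Hence $\Theta=\pi$ and $\vv{n}_0=(-1,\cos\omega t,\sin\omega t)/\sqrt2$, so that
\begin{equation}
n_{0,z}=-\frac{1}{\sqrt2}\Big[\cos\Omega_{\rm d}t+\frac12\sum_\pm\sin(\Omega_{\rm d}\pm\omega)t\Big].
\label{eq:locked}
\end{equation}
This is a triplet with the Mollow ratios $1\!:\!2\!:\!1$, and it is entirely synchronized. The RWA serves here only to evaluate the noise-free quantities $\Theta$ and $\vv{n}_0$. For one resonant mode,
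\begin{equation}
\bar\Gamma=\frac{(2\gamma+\Gamma_m)\,\epsilon}{(1-\epsilon)^2},\quad
\epsilon=\frac{\pi^2\delta\omega_{\rm th}^2}{2\omega^2}\approx8.2\,\frac{\Delta x_m^2}{\delta r^2},
\label{eq:lockedrate}
\end{equation}
where $\delta r$ is the amplitude of the motion at $\Omega_{\rm d}$. The gradient has dropped out. For $\bar\Gamma\ll\gamma$ each sideband keeps the height $1/(4\sqrt2\gamma)$, a gain of $\eta/(\sqrt\pi\gamma)$ over the original triplet. The price is that the splitting is set by the modulation and no longer measures the oscillation amplitude.

As an illustration we keep the values $\Omega_m/2\pi=6.29\,$MHz, $\lambda/2\pi=0.5\,$MHz/nm and $\Delta x_m=52\,$pm of Ref.\,\cite{Pigeau2015}, and assume a wire in vacuum and a more coherent spin, with $\Gamma_m=\gamma=2\pi\times1\,$kHz. The choice $\omega=\Omega_m/6$ requires $\delta r=2.7\,$nm and gives $\bar\Gamma<0.01\,\gamma$. By Eq.\,(\ref{eq:lines}) the sideband height then exceeds $0.15/\gamma$, against about $0.024/\gamma$ without modulation.

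We now return to the original triplet, for which the bound can be replaced by an almost exact formula. For one resonant mode in Eq.\,(\ref{eq:rwa}), let $\gamma_1=\gamma+\Gamma_m/2$. For all values of the drive, temperature, gradient and damping rates in that model (see SI, Sec.\,D),
\begin{equation}
\GB=\frac{\gamma_1}{\gamma_1^2/\eta^2+\rho^2+c},\qquad -8<c<3,
\label{eq:sharp}
\end{equation}
and moreover $\GB\leq3(\gamma+\Gamma_m)$. The number $c$ depends on the parameters, and we keep $\vv{n}_0=\vv{i}$ when $\Delta=0$. Setting $c=0$ gives the second-order result, which for $\gamma\ll\Gamma_m$ is the Lorentzian case of the rate in Ref.\,\cite{Wang2020}. Equation (\ref{eq:sharp}) proves that this result is accurate whenever $\rho\gg1$, even for $\eta\gg\gamma_1$. For $\rho\lesssim1$ it can fail by an arbitrarily large factor: at $\rho=0$ it diverges with the gradient, while the true rate stays bounded.

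For the driven mode of Ref.\,\cite{Pigeau2015}, with $\delta r=5\,$nm, $\Gamma_m/2\pi=190\,$kHz and $\gamma/2\pi=100\,$kHz, Eq.\,(\ref{eq:sharp}) gives $\GB/2\pi\approx21\,$Hz. The range of $c$ changes this value by about $0.1\%$. Equation (\ref{eq:main}), with $\sin(\Theta/2)\approx0.58$, gives an upper bound near $100\,$Hz. That mode's Brownian motion therefore did not limit the observed central line.

At large gradients the entire lineshape can be found. Let $\vv{n}=\vv{B}/|\vv{B}|$ and $D=\sum_m\kappa_m\eta_m^2$, and let $L$ be the Markov generator of the $\bxi^m$. Multiply $\blam$ by $g$ in Eq.\,(\ref{eq:rwa}). Then for ${\rm Re}\,z\geq0$ (see SI, Sec.\,E),
\begin{equation}
\lim_{g\to\infty}\int_0^\infty\! e^{-zt}C\,dt=\E\Big[n_1\Big(z+\gamma-L+\frac{D}{|\vv{B}|^2}\Big)^{-1}n_1\Big].
\label{eq:limit}
\end{equation}
Physically, this is the regime $\gamma,\Gamma_m,|\nu_m|\ll\eta\ll\Omega_{\rm d}$. The spin follows the phase of the total motion and is lost at the local phase diffusion rate $D/|\vv{B}|^2$. This rate is the analogue of the one for atoms diffusing in an inhomogeneous field \cite{Schearer1965}, and related operators are studied in Ref.\,\cite{Almog2020}. Here its thermal average is infinite, because the field can vanish, so it cannot be treated as a perturbation.

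Without any mechanical drive, and for one resonant mode, the right side of Eq.\,(\ref{eq:limit}) is the Laplace transform of
\begin{equation}
\begin{split}
C_\infty(t)&=\frac12\,e^{-\gamma t}\sum_{k\geq0}p_k\,e^{-(\sqrt2+2k)\Gamma_mt/2},\\
p_k&=\frac{\Gamma(k+1/\sqrt2)^2}{2\,k!\;\Gamma(k+1+\sqrt2)},
\end{split}
\label{eq:sqrt2}
\end{equation}
where $\Gamma(\cdot)$ is Euler's function, $\sum_kp_k=1$ and $p_0\approx0.66$. The dominant Lorentzian has a full width $2\gamma+\sqrt2\,\Gamma_m$, independent of temperature and gradient. The other half of the weight forms two Rayleigh-shaped sidebands, as for static chaotic light \cite{Avan1977}, peaked at $\Omega_m\pm\delta\omega_{\rm th}/2$. Thermal motion alone thus produces a triplet with a narrow central line. This confirms an expectation of Rohr {\it et al.} \cite{Rohr2014} and supplies its lineshape.

Finally we restore the vectorial character of the coupling. A force $\vv{\delta F}$ drives mode $m$, of susceptibility $\chi_m$, with the complex amplitude $\delta r_m=\chi_m[\Omega_{\rm d}]\,\vv{\delta F}\cdot\vv{e}_m$. At large gradient, and up to a relative error $O(1/\rho)$ (see SI, Sec.\,F),
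\begin{equation}
\GB=\frac{\sum_m(\gamma+\Gamma_m/2)\,(\blam\cdot\vv{e}_m)^2\,\Delta x_m^2}{\left|\sum_m(\blam\cdot\vv{e}_m)\,\delta r_m\right|^2}.
\label{eq:vector}
\end{equation}
The denominator is the square of the bimodal splitting measured in Ref.\,\cite{Pigeau2015}, and only the orientation of $\blam$ matters. By the Cauchy-Schwarz inequality, the best orientation for a rectilinear trajectory is $\blam\cdot\vv{e}_m\propto\delta r_m/[(\gamma+\Gamma_m/2)\Delta x_m^2]$.

{\it Conclusion--}
We have determined to all orders in the coupling how Brownian motion limits the synchronization of a spin on a nanomechanical oscillator. The thermal decay of the central Mollow line saturates with the gradient, and a modulated drive gives the sidebands the same protection. Since the spin force is proportional to $s_z$, it is concentrated in three narrow lines at frequencies fixed by the signal generators, which suits lock-in detection. These predictions remain to be tested experimentally. Structured spin baths and the back-action of the spin on a cold oscillator lie outside the present model.

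\onecolumngrid
\bigskip
\begin{center}{\bf Supplementary Information}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

{\it A. Two variational inequalities--}
Let $x$ denote the state of the drive and of the oscillator. For Eq.\,(\ref{eq:bloch}), $x=(\phi,X,P)$ with $\phi=t \bmod T$. For Eq.\,(\ref{eq:rwa}), $x=(\bxi^m)_m$. The stationary law is uniform in $\phi$ and Gaussian in the other variables, and we set $\ip{\vv{u}}{\vv{v}}=\E[\vv{u}\cdot\vv{v}]$ for vector functions of $x$. By It\^o's formula, observables $\vv{u}(x)\cdot\vv{s}$ evolve under a contraction semigroup acting on $\vv{u}$. Its generator is $G=-S+J$, with $S\geq\gamma$ symmetric and $J$ antisymmetric. For the two models,
\begin{align}
S&=\gamma+\sum_m\Gamma_m\big(P_m\partial_{P_m}-w_m^2\partial^2_{P_m}\big),
&J&=\partial_\phi+\sum_m\Omega_m\big(P_m\partial_{X_m}-X_m\partial_{P_m}\big)-(\vv{h}+\zeta\vv{z})\times,
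\label{eq:SJ1}\\
S&=\gamma+\sum_m\kappa_m\big(\bxi^m\cdot\nabla_m-\eta_m^2\nabla_m^2\big),
&J&=R-\vv{B}\times,\qquad R=\sum_m\nu_m(\vv{k}\times\bxi^m)\cdot\nabla_m .
\label{eq:SJ2}
\end{align}
Thus $C(t)=\ip{\vv{n}_0}{e^{tG}\vv{n}_0}$ and $\tau=\ip{\vv{n}_0}{\boldsymbol\psi}$, where $\boldsymbol\psi=(-G)^{-1}\vv{n}_0$. We write $\|\vv{u}\|_\pm^2=\ip{\vv{u}}{S^{\pm1}\vv{u}}$.

Let $\mathcal D$ be the dense space of smooth functions whose derivatives of all orders grow at most polynomially. The noise depends linearly on its initial value, so the spin rotation over a finite time has bounded derivatives in $x$. The semigroup therefore preserves $\mathcal D$, which is consequently a core for $G$. The identity $\ip{\vv{u}}{-G\vv{u}}=\|\vv{u}\|_+^2$ extends from $\mathcal D$ to the domain of $G$. This gives
\[
\|\boldsymbol\psi\|_+^2=\tau,\qquad \ip{\boldsymbol\psi}{(S+J)\vv{u}}=\ip{\vv{n}_0}{\vv{u}}\quad(\vv{u}\in\mathcal D).
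\]
Apply the Cauchy-Schwarz inequality $|\ip{\boldsymbol\psi}{\vv{y}}|\leq\|\boldsymbol\psi\|_+\|\vv{y}\|_-$ to $\vv{y}=(S+J)\vv{u}$. Then apply it to $\vv{y}=\vv{n}_0+(S+J)\vv{v}$, where $\vv{v}\in\mathcal D$ and $\ip{\vv{n}_0}{\vv{v}}=0$. In both cases the cross terms vanish by antisymmetry of $J$, and we obtain
\begin{equation}
\frac{\ip{\vv{n}_0}{\vv{u}}^2}{\|\vv{u}\|_+^2+\|J\vv{u}\|_-^2}\;\leq\;\tau\;\leq\;\|\vv{n}_0+J\vv{v}\|_-^2+\|\vv{v}\|_+^2 .
\label{eq:var}
\end{equation}
Inequalities of this type are standard for advection-diffusion \cite{Fannjiang1994}. The left one is a dissipative version of Mazur's bound \cite{Mazur1969}. Our results come from the choice of trial functions.

\medskip
{\it B. Proof of the general bound, Eq.\,(\ref{eq:main})--}
Write $J=J_0+J_1$, where $J_0$ is obtained from Eq.\,(\ref{eq:SJ1}) by replacing $\Omega_m$ with $\bar\Omega_m$, and $J_1=\sum_m\nu_m(P_m\partial_{X_m}-X_m\partial_{P_m})$. The undamped flow $x\mapsto x_t$ associated with $J_0$ has period $T$. Starting from $y=(X,P)$, it produces the shift
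\[
\zeta_y(t)=\sum_m\left(X_m\cos\bar\Omega_mt+P_m\sin\bar\Omega_mt\right).
\]
Let $U_t(x)\in SU(2)$ be the propagator of the Hamiltonian $\frac12[\vv{h}(\phi+t)+\zeta_y(t)\vv{z}]\cdot\boldsymbol\sigma$. Our trial function is the vector part of the one-period propagator,
\[
U_T(x)=u_0(x)-i\,\vv{u}(x)\cdot\boldsymbol\sigma .
\]
Unlike the unit rotation axis, $\vv{u}$ is smooth everywhere. Periodicity gives $U_T(x_t)=U_t(x)U_T(x)U_t(x)^{-1}$. Hence $\vv{u}(x_t)$ solves the undamped Bloch equation along the flow, which means $J_0\vv{u}=0$. At $y=0$ we have $\vv{u}=s_\Theta\vv{n}_0$ with $s_\Theta=\sin(\Theta/2)$, after an overall change of sign if needed.

By Dyson's formula, the $k$th derivative of $U_T$ in a direction $y'$ has norm at most $\ell(y')^k$ at every point, where
\[
\ell(y')=\frac12\int_0^T|\zeta_{y'}|\,dt,\qquad \ell(y')^2\leq\frac T4\int_0^T\zeta_{y'}^2\,dt .
\]
The operator norm of $a_0-i\vv{a}\cdot\boldsymbol\sigma$ is $(a_0^2+|\vv{a}|^2)^{1/2}$, so the same bound holds for $\vv{u}$. We use it in three directions.

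(i) For $y'=y$ we have $\E\,\ell^2\leq T^2\delta\omega_{\rm th}^2/4=2\epsilon$. Taylor's formula at first order gives $\|\vv{u}-s_\Theta\vv{n}_0\|^2\leq2\epsilon$. At second order, since the term linear in $y$ has zero mean, it gives $M\equiv\ip{\vv{n}_0}{\vv{u}}\geq s_\Theta-\epsilon$. Because $M\vv{n}_0$ is the orthogonal projection of $\vv{u}$ on $\vv{n}_0$, it follows that $\|\vv{u}\|^2=M^2+\|\vv{u}-M\vv{n}_0\|^2\leq M^2+2\epsilon$.

(ii) For the unit vector along $P_m$ we have $\ell^2\leq T^2/8$. Therefore
\[
\|\vv{u}\|_+^2=\gamma\|\vv{u}\|^2+\sum_m\Gamma_mw_m^2\|\partial_{P_m}\vv{u}\|^2\leq\gamma M^2+\sum_m(2\gamma+\Gamma_m)\epsilon_m .
\]

(iii) The function $J\vv{u}=J_1\vv{u}$ is the derivative along $y'=(\nu_mP_m,-\nu_mX_m)_m$, for which $\E\,\ell^2\leq2\sum_m\nu_m^2\epsilon_m$. Since $S\geq\gamma$, we get $\|J\vv{u}\|_-^2\leq2\sum_m\nu_m^2\epsilon_m/\gamma$.

Inserting these estimates in the left side of Eq.\,(\ref{eq:var}) gives $1/\tau\leq\gamma+\bar\Gamma$.

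\medskip
{\it C. Heights of the individual lines, Eq.\,(\ref{eq:lines})--}
Section B implies $1-\gamma\tau\leq\bar\Gamma/\gamma$, and the definition of $\bar\Gamma$ implies $2\epsilon/s_\Theta^2\leq\bar\Gamma/\gamma$. Decompose $\vv{F}=(\vv{F}\cdot\vv{n}_0)\vv{n}_0+\vv{F}_\perp$. The vector $\hat{\vv{s}}=e^{\gamma t}\vv{s}(t_0+t)$ has unit length, so $1-\vv{n}_0\cdot\hat{\vv{s}}\geq0$. The contribution of the parallel part to $A_F$ thus differs from $A_F^0=\ip{\vv{F}}{\vv{n}_0}/\gamma$ by at most
\[
\int_0^\infty e^{-\gamma t}\,\E[1-\vv{n}_0\cdot\hat{\vv{s}}]\,dt=\frac{1-\gamma\tau}{\gamma}\leq\frac{\bar\Gamma}{\gamma^2}.
\]
The perpendicular part contributes $\ip{\boldsymbol\psi'}{\vv{F}_\perp}$, where $\boldsymbol\psi'=(-G^\dagger)^{-1}\vv{n}_0$. From $\gamma\|\boldsymbol\psi'\|^2\leq\ip{\boldsymbol\psi'}{\vv{n}_0}=\tau$ we obtain $\|\boldsymbol\psi'-\vv{n}_0/\gamma\|^2\leq(1-\gamma\tau)/\gamma^2$.

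On periodic functions of $\phi$ that are pointwise perpendicular to $\vv{n}_0$, the antisymmetric operator $\partial_\phi-\vv{h}\times$ has the Floquet eigenvalues $i(2\pi k\pm\Theta)/T$. Their moduli are at least $\Theta/T\geq2s_\Theta/T$. The equation $(\gamma-\partial_\phi+\vv{h}\times)\vv{v}=\vv{F}_\perp$ therefore has a smooth solution $\vv{v}(\phi)\perp\vv{n}_0$ with $\|\vv{v}\|\leq T/(2s_\Theta)$. It satisfies $\vv{F}_\perp=-G\vv{v}-\zeta\,\vv{z}\times\vv{v}$. Using $\ip{\vv{n}_0}{\vv{v}}=0$ and $\E\zeta=0$,
\[
|\ip{\boldsymbol\psi'}{\vv{F}_\perp}|=|\ip{\boldsymbol\psi'-\vv{n}_0/\gamma}{\zeta\,\vv{z}\times\vv{v}}|
\leq\frac{\sqrt{1-\gamma\tau}}{\gamma}\,\frac{\delta\omega_{\rm th}T}{2s_\Theta}
=\frac{\sqrt{1-\gamma\tau}}{\gamma}\,\frac{\sqrt{2\epsilon}}{s_\Theta}\leq\frac{\bar\Gamma}{\gamma^2}.
\]
Adding the two contributions proves Eq.\,(\ref{eq:lines}).

\medskip
{\it D. Lifetime of the central line, Eq.\,(\ref{eq:sharp})--}
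Here $R=0$, $\vv{n}_0=\vv{i}$ and $\vv{B}=(\Delta+\xi_1,\xi_2,0)$. On Hermite polynomials of degree $k$, $S$ equals $\gamma_k=\gamma+k\Gamma_m/2$. We set $q=\gamma_2/\gamma_1\in(1,2)$, and use $\E(\xi_1^2-\eta^2)^2=2\eta^4$ and $\E(\xi_1\xi_2)^2=\eta^4$.

For the upper bound on $\tau$, take $\vv{v}=a\,\xi_2\vv{k}/\eta^2$. Then $\vv{i}+J\vv{v}=\big(1-a\xi_2^2/\eta^2,\;a\xi_2(\Delta+\xi_1)/\eta^2,\;0\big)$, and Eq.\,(\ref{eq:var}) gives
\[
\tau\leq\frac{(1-a)^2}{\gamma}+a^2K,\qquad K=\frac{\rho^2}{\gamma_1}+\frac{3}{\gamma_2}+\frac{\gamma_1}{\eta^2}.
\]
The minimum over $a$ is $1/(\gamma+1/K)$. Hence $1/\GB\leq K$, that is, $c\leq3/q<3$.

For the lower bound, take $\vv{u}=\alpha_0\vv{i}+(\alpha+\beta\xi_1)\vv{B}$, so that $J\vv{u}=\alpha_0\xi_2\vv{k}$. With $M=\alpha_0+\alpha\Delta+\beta\eta^2$, its components are
\[
u_1=M+(\alpha+\beta\Delta)\xi_1+\beta(\xi_1^2-\eta^2),\qquad u_2=\alpha\xi_2+\beta\xi_1\xi_2 .
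\]
Equation (\ref{eq:var}) gives $\GB\leq Q/M^2$, where
\[
Q=\frac{\eta^2}{\gamma_1}\alpha_0^2+\gamma_1\eta^2\left[(\alpha+\beta\Delta)^2+\alpha^2\right]+3\gamma_2\eta^4\beta^2 .
\]
In the variables $(\alpha\eta,\beta\eta^2)$, the last two terms have the matrix $\gamma_1\left(\begin{smallmatrix}2&\rho\\ \rho&\rho^2+3q\end{smallmatrix}\right)$, of determinant $\gamma_1^2(\rho^2+6q)$, and $M-\alpha_0$ has the coefficients $(\rho,1)$. Maximizing $M^2/Q$ therefore yields
\begin{equation}
\frac{\gamma_1}{\GB}\geq\frac{\gamma_1^2}{\eta^2}+\frac{\rho^4+(3q-2)\rho^2+2}{\rho^2+6q}.
\label{eq:lower}
\end{equation}
It follows that $c\geq[2-(3q+2)\rho^2]/(\rho^2+6q)>-8$. The last fraction in Eq.\,(\ref{eq:lower}) is also at least $1/(3q)$, which gives $\GB\leq3\gamma_2=3(\gamma+\Gamma_m)$.

\medskip
{\it E. Large gradients, Eqs.\,(\ref{eq:limit}) and (\ref{eq:sqrt2})--}
We keep $\vv{B}$ fixed and write $J=R-g\vv{B}\times$. The argument reduces the problem to conserved quantities, as in large-drift problems \cite{Berestycki2005}. Let $H^1$ be the complex Gaussian Sobolev space with norm $\|\cdot\|_+$. Multiplication by a coordinate is bounded from $H^1$ to $L^2$, so $R$ and $\vv{B}\times$ define bounded forms on $H^1$. The function $\boldsymbol\psi_g=(z-G)^{-1}\vv{i}$ satisfies, in the sense of forms,
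\begin{equation}
\ip{\vv{v}}{(z+S-R)\boldsymbol\psi_g}+g\ip{\vv{v}}{\vv{B}\times\boldsymbol\psi_g}=\ip{\vv{v}}{\vv{i}}\qquad(\vv{v}\in H^1).
\label{eq:weak}
\end{equation}
Taking $\vv{v}=\boldsymbol\psi_g$ and the real part gives $\|\boldsymbol\psi_g\|_+^2\leq1/\gamma$. Let $\boldsymbol\psi_\infty$ be any weak limit point as $g\to\infty$. Dividing Eq.\,(\ref{eq:weak}) by $g$ shows that $\boldsymbol\psi_\infty$ belongs to $\mathcal K=\{\vv{v}\in H^1:\vv{B}\times\vv{v}=0\}$. For $\vv{v}\in\mathcal K$ the term in $g$ vanishes identically, so $\ip{\vv{v}}{(z+S-R)\boldsymbol\psi_\infty}=\ip{\vv{v}}{\vv{i}}$. This problem is coercive on $\mathcal K$ and has a unique solution. The whole family $\boldsymbol\psi_g$ therefore converges weakly, and $\ip{\vv{i}}{\boldsymbol\psi_g}\to\ip{\vv{i}}{\boldsymbol\psi_\infty}$.

The elements of $\mathcal K$ have the form $p\,\vv{n}$. Derivatives of $\vv{n}$ are perpendicular to $\vv{n}$, and $|\nabla_m\vv{n}|^2=1/|\vv{B}|^2$. Hence
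\[
|\nabla_m(p\vv{n})|^2=|\nabla_mp|^2+\frac{|p|^2}{|\vv{B}|^2},\qquad \vv{n}\cdot R(p\vv{n})=Rp .
\]
The set $\vv{B}=0$ has codimension two and is removable for $H^1$. Thus $\mathcal K$ consists of all $p\,\vv{n}$ with $p\in H^1$ and $p/|\vv{B}|\in L^2$. The limiting equation is the weak form of $(z+\gamma-L+D/|\vv{B}|^2)\,p=n_1$, which proves Eq.\,(\ref{eq:limit}).

For one resonant, undriven mode, write $\bxi=\eta r(\cos\theta,\sin\theta)$, so that $n_1=\cos\theta$. On functions $f(r)\cos\theta$,
\[
-L+\frac{D}{|\vv{B}|^2}=\frac{\Gamma_m}{2}\Big(-\partial_r^2-\frac1r\partial_r+r\partial_r+\frac{1+1}{r^2}\Big).
\]
One unit of the last term is the angular barrier and the other is the spin loss. Set $\mu=\sqrt2$ and $Y=r^2/2$. The functions $f_k=Y^{\mu/2}L_k^{(\mu)}(Y)$, built from Laguerre polynomials, lie in the form domain and have eigenvalues $(\mu+2k)\Gamma_m/2$. They are complete and orthogonal for the weight $e^{-Y}$, with
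\[
\int_0^\infty f_k^2\,e^{-Y}dY=\frac{\Gamma(k+\mu+1)}{k!},\qquad
\int_0^\infty f_k\,e^{-Y}dY=\frac{\mu}{2}\,\frac{\Gamma(k+\mu/2)}{k!}.
\]
Expanding the constant function in this basis gives the weights $p_k$, which sum to one by Parseval's identity. The factor $\E\cos^2\theta=1/2$ completes Eq.\,(\ref{eq:sqrt2}).

The sidebands evolve on the time scale $1/g$. Almost surely $\bxi(t/g)\to\bxi(0)$ uniformly on bounded intervals. By bounded convergence,
\[
C(t/g)\to\E\left[n_1^2+(1-n_1^2)\cos|\vv{B}|t\right],
\]
and likewise, with $n_2$ in place of $n_1$, for a spin prepared and measured along $\vv{j}$. For $\Delta=0$ the limit is $\frac12+\frac12\E\cos|\bxi|t$, where $|\bxi|$ has a Rayleigh distribution peaked at $\eta$. By L\'evy's continuity theorem, the rescaled spectrum converges weakly to a central peak of weight $1/2$ and two Rayleigh sidebands of weight $1/4$.

\medskip
{\it F. Vectorial coupling, Eq.\,(\ref{eq:vector})--}
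Let $W=\sum_m(\gamma+\kappa_m)\eta_m^2=\gamma\eta^2+D$. We take $g\to\infty$ first, and then let $\Delta$ grow with the other parameters fixed.

In the right side of Eq.\,(\ref{eq:var}), take $\vv{v}=(a/g)\,\vv{k}\sum_m(\gamma+\kappa_m)\xi_2^m$. Both $\|\vv{v}\|_+$ and $R\vv{v}$ vanish as $g\to\infty$. Sorting $\vv{i}+J\vv{v}$ by Hermite degree gives
\[
\lim_{g\to\infty}\tau\leq\frac{(1-aW)^2}{\gamma}+a^2(\Delta^2W+K'),
\]
where $K'$ comes from degree two and does not depend on $\Delta$. Minimizing over $a$ gives $\lim_g\GB\geq W^2/(\Delta^2W+K')$.

For the converse, let $p$ be a fixed smooth function of $\sum_m|\bxi^m|^2/\Delta^2$, equal to one near zero, with support small enough that $|\bxi|\leq\Delta/2$ on it. Then $Rp=0$. Take
\[
\vv{u}=p\,\vv{n}+\vv{u}'/g,\qquad \vv{u}'=-\,p\,\frac{\vv{B}\times R\vv{n}}{|\vv{B}|^2}.
\]
Since $R\vv{n}\perp\vv{B}$, we have $\vv{B}\times\vv{u}'=p\,R\vv{n}$, and so $J\vv{u}=R\vv{u}'/g\to0$. The errors due to the cutoff are exponentially small in $\Delta^2$. Expanding in $\bxi/\Delta$ gives
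\[
\ip{\vv{i}}{p\vv{n}}=1-\frac{\eta^2}{2\Delta^2}+O(\Delta^{-3}),\qquad \|p\vv{n}\|_+^2=\gamma+\frac{D}{\Delta^2}+O(\Delta^{-3}).
\]
The left side of Eq.\,(\ref{eq:var}) then yields $\lim_g\GB\leq W/\Delta^2+O(\Delta^{-3})$. The two bounds agree at leading order. Substituting $\eta_m=|\blam\cdot\vv{e}_m|\Delta x_m/2$ and $\Delta=|\sum_m(\blam\cdot\vv{e}_m)\delta r_m|/2$ gives Eq.\,(\ref{eq:vector}).

\bigskip
\twocolumngrid

\end{document}
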